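\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Conciseness of words]{On conciseness of profinite and ordinary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word $w$ is concise in a class of groups if the verbal subgroup $w(G)$ is finite for each group $G$ of the class in which $w$ has finitely many values. We show that profinite words need not be concise in profinite groups: for every prime $p$ some profinite word takes just two values in a $2$-generator soluble pro-$p$ group and has infinite verbal subgroup there. In the opposite direction, we prove that every ordinary word is concise in virtually nilpotent-by-polycyclic groups and in soluble groups of derived length three.
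\end{abstract}
\maketitle

\section{Introduction}

For an element $w$ of the free group on $x_1,\dots,x_k$ and a group $G$, let $G_w$ be the set of values of $w$ in $G$, and let $w(G)$ be the subgroup they generate. This notation also makes sense if $G$ is profinite and $w$ is a \emph{profinite word}, that is, an element of the free profinite group on $x_1,\dots,x_k$. Verbal subgroups of profinite groups are understood to be closed. Elements of the abstract free group will be called \emph{ordinary} words. A word of either kind is \emph{concise} in a class of groups if, within that class, finiteness of $G_w$ forces finiteness of $w(G)$.

P.~Hall asked whether all ordinary words are concise in all groups, and Ivanov \cite{ivanov} found a counterexample. His group is not residually finite. The question for residually finite, or equivalently profinite, groups was raised by Jaikin-Zapirain \cite{jaikin} and Segal \cite[p.~15]{segal}, and was reduced to virtually pro-$p$ groups in \cite{acsh}. Much of the work on it treats particular families of words \cite{acsh,dms,gushu}. Following Detomi, Klopsch and Shumyatsky \cite{dks}, Azevedo and Shumyatsky \cite{azsh} worked under a weaker hypothesis on a profinite group $G$, namely that $|G_w|<2^{\aleph_0}$ and finitely many $w$-values generate $w(G)$. They deduced that $w(G)$ is finite for several words of Engel type. Their main tool, \cite[Lemma 2.12]{azsh}, is a finiteness statement for arbitrary profinite words in nilpotent groups.

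Our first theorem says that Hall's question has a negative answer in the category of profinite groups, once all the words of that category are admitted.

\begin{theorem}\label{t1}
For every prime $p$ there exist a profinite word $w=w(x,y)$ and a $2$-generator soluble pro-$p$ group $G$ such that $w$ takes exactly two values in $G$ and $w(G)\cong\Z_p$.
\end{theorem}

To our knowledge no word of either kind was previously known to be non-concise in a profinite group. In our example $w(g,h)$ is nontrivial precisely when $g$ and $h$ generate $G$, so the marginal subgroup has index $p^2$. The derived length of $G$ is at most $8$, and the proof shows that non-concise words are dense in the eighth derived subgroup of the free pro-$p$ group of rank two. The word $w$ is an infinite product, and we do not settle the problem for ordinary words in arbitrary profinite groups. However, Theorem \ref{t1} shows that a positive solution would have to use the finite length of the word, even for soluble pro-$p$ groups.

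We therefore turn to ordinary words in soluble groups. There are two classical theorems that apply to all ordinary words (see \cite{hz} for a recent account). Merzlyakov \cite{merz} proved conciseness in linear groups. Turner-Smith \cite{ts} proved it in groups all of whose quotients are residually finite, which covers virtually abelian-by-polycyclic groups. Neither result reaches the centre-by-metabelian groups, where Hall \cite{hall} found finitely generated examples that are not residually finite. We go beyond this boundary.

\begin{theorem}\label{t2}
Let $G$ be a group having normal subgroups $N\leq B$ such that $N$ is nilpotent, $B/N$ is locally finite and $G/B$ is virtually polycyclic. If an ordinary word $w$ takes finitely many values in $G$, then $w(G)$ is finite.
\end{theorem}

\begin{theorem}\label{t3}
Every ordinary word is concise in the class of soluble groups of derived length at most three.
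\end{theorem}

Together with theorems of Zelmanov, Theorem \ref{t2} yields the following.

\begin{corollary}\label{cor}
Let $G$ be a profinite group having closed normal subgroups $N\leq B$ such that $N$ and $G/B$ are locally nilpotent and $B/N$ is torsion. If an ordinary word $w$ takes finitely many values in $G$, then $w(G)$ is finite.
\end{corollary}

Theorem \ref{t1} is obtained from an infinite ascending chain of fully invariant subgroups. Each step of the chain supplies a word on which endomorphisms act by a high power of a determinant, and such a power is $p$-adically close to $0$ or $1$. Theorem \ref{t2} rests on an Artin--Rees lemma for verbal subgroups, which lets us reproduce the values of $w$ in a linear group. The idea of letting substitutions act on tensor powers of a relation module so as to get a Noetherian module comes from work on the finite basis problem, notably that of Krasil'nikov \cite{kras}.

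\section{Preliminary Results}

Commutators are left-normed, $[x,y]=x^{-1}y^{-1}xy$, and $[x,{}_ny]$ is the $n$th Engel word. In this section all words are ordinary.

If $G_w$ is finite, then $w(G)$ is finitely generated and centre-by-finite, so $w(G)'$ is finite by Schur's theorem. This gives the usual reduction.

\begin{lemma}\label{red}
If $G_w$ is finite, then the torsion elements of $w(G)$ form a finite normal subgroup of $G$, modulo which $w(G)$ is free abelian. In particular, if $w(G)$ is infinite, then some $w$-value has infinite order.
\end{lemma}

A normal subgroup $N$ of $G$ is \emph{marginal} for $w$ if $w(g_1a_1,\dots,g_ka_k)=w(g_1,\dots,g_k)$ for all $g_i\in G$ and $a_i\in N$. We will freely use the Mal'cev correspondence between torsion-free nilpotent groups and rational Lie algebras.

\begin{lemma}\label{marg}
If $G_w$ is finite and $w(G)$ is torsion-free abelian, then every nilpotent normal subgroup $N$ of $G$ is marginal.
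\end{lemma}
\begin{proof}
The torsion subgroup of $N$ meets $w(G)$ trivially, so we may factor it out. The element $w(g_1,\dots,g_k)^{-1}w(g_1a_1^n,\dots,g_ka_k^n)$ is a product of $n$th powers of fixed elements of $N$. Its logarithm is therefore a polynomial in $n$. This polynomial takes finitely many values on $\Z$ and vanishes at $0$. Hence it vanishes at $1$.
\end{proof}

Let $F$ be the free group on $x_1,\dots,x_k$, let $K$ be a normal subgroup, and put $\Gamma=F/K$. Let $e_1,\dots,e_k$ be the basis of the right module $(\Z\Gamma)^k$. There is a unique map $D\colon F\to(\Z\Gamma)^k$ with $D(x_i)=e_i$ and $D(uv)=D(u)v+D(v)$. Its coordinates $D_iu$ are the Fox derivatives. By the theorem of Magnus, $D(u)=D(v)$ if and only if $uK'=vK'$, and the sequence
\begin{equation}\label{magnus}
0\longrightarrow K/K'\stackrel{D}{\longrightarrow}(\Z\Gamma)^k\stackrel{\partial}{\longrightarrow}\Z\Gamma\longrightarrow\Z\longrightarrow0,\qquad \partial e_i=x_i-1,
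\end{equation}
is exact. Suppose that $A$ is an abelian normal subgroup of a group $G$, and that the values of the words in $K$ at $g=(g_1,\dots,g_k)\in G^k$ centralize $A$. Then for $u\in F$ and $a_i\in A$ we have
\begin{equation}\label{fox}
u(g_1a_1,\dots,g_ka_k)=u(g)\prod_i a_i^{(D_iu)(g)}.
\end{equation}

The next lemma provides the determinants needed for Theorem \ref{t1}.

\begin{lemma}\label{det}
Let $V$ be a $\Q_p$-space of finite dimension $r\geq2$, let $L$ be the free Lie algebra on $V$, and let $e\geq1$. There are a positive multiple $j$ of $e$ and a homogeneous element $\xi\in L''\setminus L'''$ of degree $jr$ such that $\varphi(\xi)=(\det\varphi)^j\xi$ for every linear map $\varphi\colon V\to V$.
\end{lemma}
\begin{proof}
Choose a graded $GL(V)$-invariant complement to $L''$ in $L'$. By the Shirshov--Witt theorem it generates $L'$ freely. Its component of degree $m$ has dimension at least $m-1$, so some component $W$ has dimension greater than $r^2$. The free Lie algebra $L(W)$ is a retract of $L'$, and therefore $L(W)'/L(W)''$ embeds in $L''/L'''$. By the standard description of free metabelian Lie algebras, $L(W)'/L(W)''$ is naturally isomorphic to the kernel of the multiplication map $W\otimes\Sym(W)\to\Sym(W)$.

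As $SL(V)$ is connected and has no nontrivial characters, its rational invariants are quotients of polynomial ones \cite[Theorem 3.3]{pv}. So the algebra $\Sym(W)^{SL(V)}$ has transcendence degree at least $\dim W-\dim SL(V)\geq2$. Take algebraically independent homogeneous invariants $f,g$. Passing to powers, assume that they have the same degree. Then $GL(V)$ acts on both by the same character $\det^a$, where $a\geq1$. The element
$$(fg)^{e-1}(g\,df-f\,dg)\in W\otimes\Sym(W)$$
is nonzero, lies in the above kernel by Euler's identity, and transforms by $\det^{2ae}$. By complete reducibility it lifts to a homogeneous $\xi\in L''$ with the same character. The formula extends from $GL(V)$ to all linear maps by continuity.
\end{proof}

We need Hall's form of the Hilbert basis theorem (see \cite{hall,rose}). It is proved by applying the usual argument with leading coefficients to each infinite cyclic factor of the group.

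\begin{lemma}\label{hilb}
Let a ring $S$ be generated by a subring $S_0$ and a virtually polycyclic group of units normalizing $S_0$. Then every $S$-module generated by a Noetherian $S_0$-submodule is Noetherian.
\end{lemma}

For a group $\Gamma$ write $\Lambda=\Q\Gamma$. If $A$ is a normal subgroup, $\Delta_A$ is the ideal of $\Lambda$ generated by all $a-1$ with $a\in A$, and $\Delta=\Delta_\Gamma$. A two-sided ideal of finite codimension is called \emph{cofinite}, and a module annihilated by such an ideal is called \emph{bounded}. If $V$ is finite-dimensional and $J$ is bounded, then $\Hom_\Q(V,J)$ is bounded.

Let $\Gamma$ be virtually polycyclic. Then $\Lambda$ is Noetherian, so products of cofinite ideals are cofinite and extensions of bounded modules are bounded. Given any $\Q$-algebra $\cR$, call a left module over $\cR\Gamma=\cR\otimes\Lambda$ \emph{admissible} if it is generated by a Noetherian $\cR$-submodule. By Lemma \ref{hilb} such a module is Noetherian. It follows that its submodules and quotients are admissible.

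For $\cR=\Q$ the following lemma is a form of a theorem of Donkin \cite{donkin}. We need it with coefficients. The first step of the proof is Roseblade's argument \cite{rose}.

\begin{lemma}\label{ar}
Let $\Gamma$ be virtually polycyclic, $J$ an admissible $\cR\Gamma$-module and $J'$ a submodule. For every cofinite ideal $\fa$ of $\Lambda$ there is a cofinite ideal $\fb$ such that $J'\cap\fb J\leq\fa J'$.
\end{lemma}
\begin{proof}
Let $A$ be an abelian normal subgroup of $\Gamma$ and $I$ the augmentation ideal of $\Q A$. The Rees ring $\bigoplus_n I^nt^n$ is a finitely generated commutative algebra normalized by $\Gamma$. By Hilbert's theorem and Lemma \ref{hilb}, the module $\bigoplus_n(\Delta_A^nJ)t^n$ is Noetherian over the ring generated by $\cR$, the Rees ring and $\Gamma$. Thus $\bigoplus_n(J'\cap\Delta_A^nJ)t^n$ is finitely generated, and
\begin{equation}\label{rees}
J'\cap\Delta_A^nJ\leq\Delta_AJ'\quad\text{for large }n.
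\end{equation}

We claim that $J$ is bounded if each of its nonzero submodules contains a nonzero $\Gamma$-fixed vector. Use induction on the Hirsch length, the case of finite $\Gamma$ being trivial. Choose $A$ infinite. Applying \eqref{rees} to the submodule of fixed vectors, we get $\Delta_A^nJ=0$ for some $n$. Let $J_i$ be the annihilator of $\Delta_A^i$ in $J$. The induction hypothesis for $\Gamma/A$ shows that $J_1$ is bounded. Sending $m$ to the map $a\mapsto(a-1)m$ embeds $J_{i+1}/J_i$ in $\Hom_\Q(A\otimes\Q,J_i/J_{i-1})$ as a $\Gamma$-module. The claim follows.

Now let $J$ be arbitrary and $\fa=\Delta$. Take a submodule $J''$ maximal subject to $J''\cap J'=\Delta J'$. By the claim $J/J''$ is bounded, which proves the lemma in this case.

For general $\fa$, let $\gamma\in\Gamma$ act on $V=\Lambda/\fa$ by right multiplication by $\gamma^{-1}$. With the diagonal action $V\otimes J$ is admissible. Hence there is a cofinite $\fb_0$ with $(V\otimes J')\cap\fb_0(V\otimes J)\leq\Delta(V\otimes J')$. The natural $\Gamma$-map from $J$ to $\Hom_\Q(V,(V\otimes J)/\fb_0(V\otimes J))$ has bounded target, so $V\otimes\fb J\leq\fb_0(V\otimes J)$ for some cofinite $\fb$. If $m\in J'\cap\fb J$, then $1\otimes m$ vanishes in $(V\otimes J')/\Delta(V\otimes J')\cong J'/\fa J'$. This means that $m\in\fa J'$.
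\end{proof}

By symmetry, the lemma also holds for finitely generated right $\Lambda$-modules.

\section{Proof of Theorem 1.1}

In this section $F$ is the free pro-$p$ group on $x,y$. Subgroups are closed and homomorphisms are continuous.

Varieties of $p$-groups with no finite basis of laws go back to Vaughan-Lee \cite{vl} and Newman \cite{newman}. The next lemma is a variation on their examples and on those of Bryant \cite{bryant} and Kleiman \cite{kleiman}. We prove it in the form required here.

\begin{lemma}\label{chain}
There is an infinite chain $B_0<B_1<\cdots$ of fully invariant subgroups of $F$ lying between $F^{(5)}$ and $F'$.
\end{lemma}
\begin{proof}
For $m\geq1$ define the ordinary words
$$c=[x_1,x_2,x_3],\qquad b_m=[y_1,z_1]\cdots[y_m,z_m],\qquad u_m=[c^{b_m},{}_{p-1}c].$$
Every $u_m$-value is a $u_{m+1}$-value. Put $B_{m-1}=u_m(F')F^{(5)}$. The group $F'$ is free pro-$p$ of infinite rank. So it suffices to find, for each $m$, a finitely generated pro-$p$ group $H$ with $H^{(4)}=1$ and $u_m(H)\neq u_{m+1}(H)$.

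Let $T=\langle a_1,\dots,a_{2m+2}\rangle$ be a finite $p$-group of class two with $T/T'=\Fp^{2m+2}$ and $T'=\bigwedge^2\Fp^{2m+2}$, in which commutation is the exterior product. The element $b_*=[a_1,a_2]\cdots[a_{2m+1},a_{2m+2}]$ has rank $2m+2$, so it is not a product of $m$ commutators. Let $W$ be the free metabelian pro-$p$ group on generators $f_g$, $g\in T$, and let $H=W\rtimes T$, where $f_g^h=f_{gh}$.

Put $S=\Fp[T']$, with augmentation $\varepsilon$. Note that $s^p=\varepsilon(s)$ for all $s\in S$. Define a homomorphism $\pi$ from $W$ to the additive group of $S$ by $\pi(f_g)=g$ for $g\in T'$ and $\pi(f_g)=0$ otherwise. Then $\pi(v^b)=\pi(v)b$ for $b\in T'$. Let $\Omega=S\otimes_{\Fp}T'$, and let $d\colon S\to\Omega$ be the derivation with $db=b\otimes b$ for $b\in T'$. The elements $db$ with $b\neq1$ are linearly independent over $\Fp$.

The pairs $(\alpha,\omega)$ with $\alpha\in1+tS[t]$ and $\omega\in t\Omega[t]$, taken modulo $t^{p+1}$, form a finite metabelian $p$-group under $(\alpha,\omega)(\alpha',\omega')=(\alpha\alpha',\omega\alpha'+\omega')$. In this group
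$$[(\alpha,\omega),(\alpha',\omega')]=(1,\ \omega(\alpha'-1)-\omega'(\alpha-1)).$$
Define a homomorphism $\rho$ on $W$ by $\rho(f_g)=(1+t\pi(f_g),t\,d\pi(f_g))$. For every $v\in W$ we have $\rho(v)\equiv(1+t\pi(v),t\,d\pi(v))$ modulo $t^2$. Therefore, if $s=\pi(v)$ and $h\in WT'$ has image $b$ in $T'$, then
$$\rho([v^h,{}_{p-1}v])=\bigl(1,\ t^p(s\,d(sb)-sb\,ds)s^{p-2}\bigr)=(1,\ t^p\varepsilon(s)\,db).$$

All $c$-values of $H$ lie in $W$. So $\rho(u_m(H))$ is contained in the group generated by the elements $(1,t^pdb)$, where $b$ is a product of $m$ commutators in $T$. That group does not contain $(1,t^pdb_*)$. On the other hand, the $c$-value $v=[f_1,a_1,a_2]$ has $\pi(v)=1$, whence $(1,t^pdb_*)\in\rho(u_{m+1}(H))$.
\end{proof}

The following lemma turns any step of this chain into a word with two values, one of which has large order.

\begin{lemma}\label{amp}
Let $R\leq\Phi(F)$ be an open fully invariant subgroup of $F$, let $B$ be a fully invariant subgroup not contained in $R$, and let $n,c\geq1$. There are an element $v\in B'''\cap\gamma_c(F)$ and an open normal subgroup $U$ of $F$, with $R'''\leq U\leq R$, such that $vU$ has order $p^n$ and, for every endomorphism $\varphi$ of $F$,
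$$\varphi(v)U=\begin{cases}vU&\text{if $\varphi$ is surjective,}\\ U&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
The subgroup $K=[B\cap R,B]$ is fully invariant and lies in $B'\cap R$. Let $V$ be the span of its image in $M=(R/R')\otimes_{\Z_p}\Q_p$. By \eqref{magnus} and Maschke's theorem, $M\cong\Q_p\oplus\Q_p[F/R]$. Since $V$ contains $[M,B,B]=[M,B]$, we have
$$r=\dim V\geq|F:R|-|F:BR|\geq2.$$

The group $R$ is free pro-$p$, so $\bigoplus_i\gamma_i(R)/\gamma_{i+1}(R)$ is the free Lie $\Z_p$-algebra on $R/R'$. It spans the free Lie algebra $L(M)$, of which $L(V)$ is a retract. Take $\xi\in L(V)''$ and $j$ as in Lemma \ref{det}, with $e=c(p-1)p^n$, and put $l=jr$. Then $\xi\notin L(M)'''$. After multiplying $\xi$ by a power of $p$ and replacing Lie brackets by group commutators, we obtain $v\in K''\cap\gamma_l(R)$ with leading term $\xi$. In particular, $v\in B'''\cap\gamma_c(F)$. Every endomorphism $\varphi$ of $F$ preserves $R$ and $K$. Writing $\lambda(\varphi)\in\Z_p$ for its determinant on $V$, we have
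\begin{equation}\label{weight}
\varphi(v)\equiv v^{\lambda(\varphi)^j}\pmod{\gamma_{l+1}(R)}.
\end{equation}

If $\varphi$ is surjective, it is an automorphism. Then $\lambda(\varphi)$ is a unit and $\lambda(\varphi)^j\equiv1\pmod{p^n}$. If $\varphi$ is not surjective, the powers $\varphi^{m!}$ converge to a retraction of $F$ onto a proper subgroup. The Frattini quotient of this retract is a proper subspace of $F/\Phi(F)$, so the retract is procyclic. Hence the retraction kills $K\leq F'$, and $\lambda(\varphi)^{m!}\to0$. Thus $p$ divides $\lambda(\varphi)$, and $\lambda(\varphi)^j\equiv0\pmod{p^n}$.

Finally, $v$ has infinite order modulo $R_1=R'''\gamma_{l+1}(R)$. Indeed, the Baker--Campbell--Hausdorff formula makes $L(M)/(L(M)'''+\gamma_{l+1}(L(M)))$ a torsion-free group of class at most $l$ and derived length at most three. Sending free generators of $R$ to their images in $M$ defines a homomorphism to this group, and it takes $v$ to the nonzero image of $\xi$. By \eqref{weight} the subgroup $\langle v^{p^n}\rangle R_1$ is normal in $F$, and $v$ has order $p^n$ modulo it. Choose an open normal subgroup $U\leq R$ of $F$ containing it, modulo which $v$ still has order $p^n$.
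\end{proof}

We can now prove Theorem \ref{t1}, whose statement is as follows.
\medskip

\noindent{\it For every prime $p$ there exist a profinite word $w=w(x,y)$ and a $2$-generator soluble pro-$p$ group $G$ such that $w$ takes exactly two values in $G$ and $w(G)\cong\Z_p$.}

\begin{proof}
Take the chain of Lemma \ref{chain}. For $n\geq1$ let $R_n\leq\Phi(F)$ be the product of $B_{n-1}$ with a term of the Frattini series of $F$, chosen so small that $B_n\not\leq R_n$. Define $v_n$ and $U_n$ recursively by applying Lemma \ref{amp} to $R_n$, $B_n$, $n$ and an integer $c_n\geq n$ for which $\gamma_{c_n}(F)\leq U_1\cap\dots\cap U_{n-1}$.

Let $\varphi$ be an endomorphism of $F$. If $m>n$, then $\varphi(v_m)\in\gamma_{c_m}(F)\leq U_n$. If $m<n$, then $\varphi(v_m)\in B_m'''\leq R_n'''\leq U_n$. Hence the convergent product
$$w=v_1v_2v_3\cdots$$
satisfies $\varphi(w)U_n=\varphi(v_n)U_n$ for all $n$ and $\varphi$.

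Put $U=\bigcap_nU_n$, $G=F/U$ and $z=wU$. We have $F^{(8)}\leq U\leq\Phi(F)$, so $G$ is soluble. The image of $z$ in $F/U_n$ has order $p^n$, so $\langle z\rangle\cong\Z_p$. Given $g,h\in G$, choose $\varphi$ sending $x,y$ to preimages of $g,h$. It is surjective if and only if $g,h$ generate $G$. Therefore $w(g,h)=\varphi(w)U$ equals $z$ when $g,h$ generate $G$, and equals $1$ otherwise. Any preimage of $w$ in the free profinite group has the required properties.
\end{proof}

Since $c_1$ is at our disposal, $w$ can be taken arbitrarily close to $1$. For every $u\in F^{(8)}$ the word $uw$ has the same values in $G$ as $w$. Thus every element of $F^{(8)}$ is a limit of non-concise words. This is the sense of the density statement in the introduction.

\section{Proof of Theorem 1.2}

Now $F$ is the abstract free group on $x_1,\dots,x_k$, and $K$ is a normal subgroup. Put $\Gamma=F/K$, $\Lambda=\Q\Gamma$ and $P=\Lambda^k$. Using \eqref{magnus}, identify $M=(K/K')\otimes\Q$ with the kernel of $\partial\colon P\to\Lambda$. Unadorned tensor products of vector spaces are over $\Q$.

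For an ideal $\fa$ of $\Lambda$, let $\cD(\fa)$ consist of the restrictions to $M$ of the $\Lambda$-homomorphisms $P\to M\fa$. Then $\cE=\Q\cdot1+\cD(\Lambda)$ is an algebra of operators on $M$, and each $\cD(\fa)$ is an ideal of $\cE$.

\begin{lemma}\label{one}
Let $Y$ be a module over a $\Q$-algebra $\cR$, and let $X$ be an $\cE\otimes\cR$-submodule of $M\otimes Y$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma$ is virtually polycyclic and $Y$ is Noetherian. Then $M\otimes Y$ is a Noetherian $\cE\otimes\cR$-module, and for every cofinite $\fa$ there is a cofinite $\fb$ with $X\cap(P\fb\otimes Y)\leq\cD(\fa)X$.
\item[(b)] If $\Theta$ is a locally finite normal subgroup of an arbitrary $\Gamma$, then $X\cap(P\Delta_\Theta\otimes Y)\leq\cD(\Delta_\Theta)X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a left $\cR\Gamma$-module $J$ identify $P\otimes_\Lambda J$ with $J^k$. Then $\partial$ induces a map $J^k\to J$ with image $\Delta J$. Denote its kernel by $Z(J)$, and the image of $M\otimes_\Lambda J$ in $J^k$ by $MJ$. Note that $Z(\Lambda\otimes Y)=M\otimes Y$.

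Let $J\leq\Lambda\otimes Y$ be the submodule generated by the coordinates of the elements of $X$. A homomorphism $\delta\colon P\to M\fa$ sends $(j_1,\dots,j_k)\in X$ to $\sum\delta(e_i)\otimes j_i$, and the $\delta(e_i)\in M\fa$ are arbitrary. Hence
$$\cD(\fa)X=M(\fa J),\qquad MJ\leq X\leq Z(J).$$
Choose an $\cR$-submodule $Y_1$ generating $J$ and form the exact sequence
$$0\to J_1\to\Lambda\otimes Y_1\to J\to0.$$

(a) Here $J$ is admissible. So $Y_1$ can be taken Noetherian, and then $J_1$ is admissible. Lifting an element of $Z(J)$ to $(\Lambda\otimes Y_1)^k$ and applying $\partial$ embeds $Z(J)/MJ$ in $J_1/\Delta J_1$, which is a Noetherian $\cR$-module. Along an ascending chain of submodules $X$ the modules $J$ become constant. From that point on the chain lies between $MJ$ and $Z(J)$, so it terminates.

By Lemma \ref{ar} we can choose in turn cofinite ideals $\fa_1$, $\fa_2\leq\fa_1$ and $\fb$ such that
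\begin{equation}\label{three}
\begin{gathered}
M\cap P\fa_1\leq M\fa,\qquad J_1\cap(\fa_2\otimes Y_1)\leq\Delta\fa_1J_1,\\
J\cap(\fb\otimes Y)\leq\fa_2J.
\end{gathered}
\end{equation}
Let $\xi\in X\cap(P\fb\otimes Y)$. Its coordinates lie in $\fa_2J$, so it lifts to some $\eta\in(\fa_2\otimes Y_1)^k$. Since $\partial\xi=0$, we have $\partial\eta\in J_1\cap(\fa_2\otimes Y_1)$. Thus $\partial\eta=\partial\eta'$ for some $\eta'\in(\fa_1J_1)^k$. Now $\eta-\eta'$ is another lift of $\xi$, and it lies in $(M\cap P\fa_1)\otimes Y_1\leq M\fa\otimes Y_1$. It follows that $\xi\in M(\fa J)=\cD(\fa)X$.

(b) For any module $J_0$, an element of $\Delta_\Theta J_0$ is fixed by $1-e$, where $e$ is the averaging idempotent of a suitable finite subgroup of $\Theta$. So $J'\cap\Delta_\Theta J_0=\Delta_\Theta J'$ for each submodule $J'$. The same holds for right modules, and $\Delta\Delta_\Theta=\Delta_\Theta$. Therefore \eqref{three} holds with all four ideals equal to $\Delta_\Theta$, and the preceding argument applies.
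\end{proof}

From now on $\Theta$ is a locally finite normal subgroup of $\Gamma$ such that $\Gamma/\Theta$ is virtually polycyclic. An ideal of $\Lambda$ will be called \emph{open} if it is cofinite and contains $\Delta_\Theta$.

\begin{lemma}\label{many}
Let $X$ be a subspace of $M^{\otimes d}$, where $d\geq1$, and let $\fa$ be an open ideal. There is an open ideal $\fb$ such that each element of $X$ with zero image in $(P/P\fb)^{\otimes d}$ is a linear combination of elements
$$\bigl((1+\delta+\delta')^{\otimes d}-(1+\delta)^{\otimes d}\bigr)\xi,\qquad\xi\in X,\quad\delta\in\cD(\Lambda),\quad\delta'\in\cD(\fa).$$
\end{lemma}
\begin{proof}
Let $\cT=\cE^{\otimes d}$, and let $\cI$ be the kernel of $\cT\to(\cE/\cD(\fa))^{\otimes d}$. Consider the $\cT$-module $W=\bigoplus_{\sigma\in S_d}M^{\otimes d}$. Define $\iota\colon M^{\otimes d}\to W$ by $\iota(\xi)=(\sigma\xi)_\sigma$, and put $X_1=\cT\iota(X)$. Choose a submodule $X_2$ of $W$ maximal subject to $X_1\cap X_2=\cI X_1$. Note that $\cI(X_1+X_2)\leq X_2$.

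For an ideal $\fb$, let $W_i(\fb)$ be the submodule of $W$ obtained by replacing the $i$th tensor factor with $M\cap P\fb$ in every summand. The maximality of $X_2$ shows that
\begin{equation}\label{max}
(X_1+X_2)\cap W_i(\fb)\leq X_2\quad\text{implies}\quad W_i(\fb)\leq X_2.
\end{equation}
Singling out the $i$th factor, write $W=M\otimes Y$ and $\cR=\cE^{\otimes(d-1)}$. Lemma \ref{one}(b) for $X_1+X_2$, together with \eqref{max}, gives $W_i(\Delta_\Theta)\leq X_2$ for all $i$.

Taking $\Theta$-coinvariants is exact. So factoring out these submodules replaces $M$, $\cE$ and $\cD(\fa)$ by the corresponding objects for $\Gamma/\Theta$. In the quotient $Y$ is Noetherian, by repeated use of the first assertion of Lemma \ref{one}(a). The second assertion and \eqref{max} now yield an open ideal $\fb$ with $W_i(\fb)\leq X_2$ for all $i$.

Suppose that $\xi\in X$ vanishes in $(P/P\fb)^{\otimes d}$. Then $\iota(\xi)\in\sum_iW_i(\fb)$, so $\iota(\xi)\in X_1\cap X_2=\cI\iota(X)$. Apply the map $(\eta_\sigma)\mapsto\frac1{d!}\sum\sigma^{-1}\eta_\sigma$. We obtain $\xi\in\cI^{S_d}X$, where $\cI^{S_d}$ is the space of symmetric tensors in $\cI$.

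Identify the symmetric tensors in $\cT$ with $\Sym^d(\cE)$. By polarization $\cI^{S_d}$ is spanned by the products $\delta'\alpha^{d-1}$ with $\delta'\in\cD(\fa)$ and $\alpha\in\cE$. By scaling and interpolation it suffices to take $\alpha=1+\delta$ with $\delta\in\cD(\Lambda)$. Up to the factor $d$, such a product is the coefficient of $t$ in $(\alpha+t\delta')^d-\alpha^d$. It is therefore a linear combination of values of this polynomial, and the lemma follows.
\end{proof}

Fix $c\geq1$. Let $\ff$ be the rational Lie algebra of the group $K/\gamma_{c+1}(K)$, and let $\ff=\ff_1\geq\ff_2\geq\cdots$ be its lower central series. As $K$ is free, for $d\leq c$ we can identify $\ff_d/\ff_{d+1}$ with the space of Lie elements in $M^{\otimes d}$.

By a \emph{perturbation} we mean an endomorphism $\psi$ of $F$ such that $\psi(x_i)=x_im_i$ with $m_i\in K$ for all $i$. It preserves $K$ and so acts on $\ff$. By \eqref{fox} it acts on $\ff_d/\ff_{d+1}$ as $(1+\delta)^{\otimes d}$, where $\delta(e_i)=m_iK'$.

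Let $\fb$ be an open ideal. In the tensor algebra of $P/P\fb$, truncated above degree $c$, the elements with constant term $1$ form a finite-dimensional unipotent group $U_\fb$. The group $\Gamma/\Theta$ acts on it. Define a homomorphism
$$\rho_\fb\colon F\to(\Gamma/\Theta)\ltimes U_\fb,\qquad x_i\mapsto x_i(1+e_i).$$
For $m\in K$ we have $\rho_\fb(m)=1+D(m)+\cdots\in U_\fb$. Let $\fc(\fb)$ be the kernel of the induced map from $\ff$ to the Lie algebra of $U_\fb$. The leading term of any element of $\fc(\fb)\cap\ff_d$ vanishes in $(P/P\fb)^{\otimes d}$.

The following is the Artin--Rees lemma announced in the introduction.

\begin{lemma}\label{filtered}
Let $X$ be a subspace of $\ff$ invariant under all perturbations, and let $X_0=\sum_\psi(\psi-1)X$, the sum over all perturbations. Then $X\cap\fc(\fb)\leq X_0$ for some open ideal $\fb$.
\end{lemma}
\begin{proof}
Suppose that $X\cap\fc(\fb)\cap\ff_{d+1}\leq X_0$ for some open $\fb$. This is trivial for $d=c$. By descending induction it is enough to find an open $\fb'$ with $X\cap\fc(\fb')\cap\ff_d\leq X_0$.

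Let $\fa$ be the annihilator of the finite-dimensional $\Gamma$-module $\ff/(\fc(\fb)+\ff_2)$. The preimage of $\Theta$ in $F$ is mapped by $\rho_\fb$ into $U_\fb$. So $\Theta$ acts unipotently on this module and, being torsion, acts trivially. Thus $\fa$ is open. Moreover, every element of $M\fa$ has a positive integer multiple represented by an element of $K\cap\ker\rho_\fb$.

Apply Lemma \ref{many} to $\fa$ and the image of $X\cap\ff_d$ in $M^{\otimes d}$. We get an open ideal $\fb'$, which may be taken inside $\fb$. The operators in that lemma depend polynomially on $\delta$ and $\delta'$. By interpolation we may restrict to those for which $\delta(e_i)$ and $\delta'(e_i)$ are represented by elements $m_i\in K$ and $m_i'\in K\cap\ker\rho_\fb$. Such an operator is induced by $\psi'-\psi$, where $\psi(x_i)=x_im_i$ and $\psi'(x_i)=x_im_im_i'$. Since $\rho_\fb\psi'=\rho_\fb\psi$, we have $(\psi'-\psi)X\leq X_0\cap\fc(\fb)$.

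Consequently each $\eta\in X\cap\fc(\fb')\cap\ff_d$ is congruent modulo $\ff_{d+1}$ to some $\eta'\in X_0\cap\fc(\fb)$. Then $\eta-\eta'\in X\cap\fc(\fb)\cap\ff_{d+1}\leq X_0$, and so $\eta\in X_0$.
\end{proof}

We are ready for Theorem \ref{t2}, which asserts the following.
\medskip

\noindent{\it Let $G$ be a group having normal subgroups $N\leq B$ such that $N$ is nilpotent, $B/N$ is locally finite and $G/B$ is virtually polycyclic. If an ordinary word $w$ takes finitely many values in $G$, then $w(G)$ is finite.}

\begin{proof}
Suppose that $w=w(x_1,\dots,x_k)$ and $w(G)$ is infinite. The hypotheses pass to subgroups and quotients. By Lemma \ref{red} we may assume that $G$ has $k$ generators and $w(G)$ is a nontrivial free abelian group. By Fitting's theorem we may replace $N$ and $B$ with $Nw(G)$ and $Bw(G)$. Factoring out the torsion subgroup of $N$, assume further that $N$ is torsion-free, of class $c$ say.

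Take an epimorphism $\pi\colon F\to G$ and use the above notation with $K=\pi^{-1}(N)$ and $\Theta=B/N$. We have $w(F)\leq K$. The subspace $X$ of $\ff$ spanned by the logarithms of the elements of $w(F)$ is invariant under perturbations. By Lemma \ref{marg}, $\pi\psi$ and $\pi$ agree on $w(F)$ for every perturbation $\psi$. So $X_0$ is killed by the map from $\ff$ to the Lie algebra of $N$ induced by $\pi$. Lemma \ref{filtered} now provides an open ideal $\fb$ such that
$$w(F)\cap\ker\rho_\fb\leq\ker\pi.$$
Put $H=\rho_\fb(F)$. Then $\pi$ induces an epimorphism $w(H)\to w(G)$ taking $H_w$ onto $G_w$. Its kernel $C$ is normal in $H$.

The group $(\Gamma/\Theta)\ltimes U_\fb$ acts on the truncated tensor algebra, with $U_\fb$ acting faithfully and unipotently. Adding a faithful rational representation of the virtually polycyclic group $\Gamma/\Theta$, we see that $H$ is linear over $\Q$ and $w(H)$ is unipotent. Let $\overline H$ and $\overline C$ be the Zariski closures. Every rational point of $\overline C$ has a positive power in $C$. Since $w(H)/C$ is torsion-free, $\overline C\cap w(H)=C$. Hence in the image of $H$ in the linear group $\overline H/\overline C$ the word $w$ takes finitely many values, and the verbal subgroup is isomorphic to $w(G)$. This contradicts Merzlyakov's theorem \cite{merz} that all ordinary words are concise in linear groups.
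\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The closed sets $\{(g,h):[g,{}_nh]=1\}$ cover $N\times N$. By Baire's theorem one of them contains $aO\times bO$, where $a,b\in N$ and $O$ is an open normal subgroup of $N$. From now on regard all groups as abstract ones, and let $T$ be the torsion subgroup of $N$.

For $g,h\in N$ the element $[ag^i,{}_n\,bh^i]$ is trivial whenever $|N:O|$ divides $i$. In the torsion-free nilpotent group $\langle a,b,g,h\rangle T/T$ its logarithm is a polynomial in $i$, so it is trivial there for $i=1$. Thus $N/T$ is a torsion-free locally nilpotent $n$-Engel group, and it is nilpotent by \cite{zel1}. The compact torsion group $B/N$ is locally finite by \cite{zel2}. So Theorem \ref{t2} applies to each finitely generated subgroup of $G/T$. It follows that all $w$-values of $G$ have finite order, and Lemma \ref{red} completes the proof.
\end{proof}

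\section{Proof of Theorem 1.3}

It remains to establish the following statement.
\medskip

\noindent{\it Every ordinary word is concise in the class of soluble groups of derived length at most three.}
\medskip

We reduce it to Theorem \ref{t2} by the elimination procedure familiar from Dedekind's lemma on independence of characters.

\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_k$. Suppose that $w\in F$ and $G$ form a counterexample. By Lemma \ref{red} we may assume that $G$ is finitely generated and $w(G)$ is a nontrivial free abelian group. Put $A=G''$ and $V=G'/G''$, and let $T$ be the torsion subgroup of $A$.

As $w\notin F'''$, one of the Fox derivatives of $w$ in $\Z[F/F'']$ is nonzero. Write it as $\sum_{i=1}^sc_iu_i$, where the $c_i$ are nonzero integers and the words $u_i$ are distinct modulo $F''$. By Lemma \ref{marg} and \eqref{fox}, the operator $\sum c_iu_i(g)$ annihilates $A$ for every $g\in G^k$.

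The vectors $D(u_i)$ over $\Z[F/F']$ are distinct. So there are integers $n_1,\dots,n_k$ for which the elements $\lambda_i=\sum_jn_jD_ju_i$ of $\Z[F/F']$ are distinct. Replacing each $g_j$ by $g_jv^{n_j}$ and applying \eqref{fox} in $G/G''$, we obtain the identity of right operators on $A$
$$\sum_{i=1}^sc_i\,u_i(g)\,v^{\lambda_i(g)}=0\qquad(v\in V).$$
Substitute $vv_s$ for $v$, and subtract the original identity multiplied on the right by $v_s^{\lambda_s(g)}$. The last summand disappears. Continuing in this way and cancelling invertible factors, we arrive at
$$c_1\prod_{i=2}^s\bigl(v_i^{\lambda_1(g)-\lambda_i(g)}-1\bigr)=0\qquad(v_2,\dots,v_s\in V).$$
Let $\lambda=\prod_{i=2}^s(\lambda_1-\lambda_i)$, a nonzero element of $\Z[F/F']$. We have shown that $V^{\lambda(g)}$ acts nilpotently on $A/T$ for each $g\in G^k$.

The ideal $I$ of $\Z[G/G']$ generated by all the $\lambda(g)$ is generated by finitely many of them. Hence $V^I$ acts nilpotently on $A/T$. If $N$ is the preimage of $V^I$ in $G$, then $N/T$ is nilpotent.

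Let $B/N$ be the torsion subgroup of $G'/N$. Substituting suitable powers of one variable in $\lambda$, we find a nonzero Laurent polynomial $f$ such that $f(a)\in I$ for every $a\in G/G'$. Since $V$ is a finitely generated $\Z[G/G']$-module, $(G'/B)\otimes\Q$ has finite dimension. Every eigenvalue of an element of $G/G'$ on this space has all its powers among the roots of $f$, and so is a root of unity. Therefore $\Z[G/G']$ acts on $G'/B$ through a ring that is finitely generated as a $\Z$-module. It follows that $G/B$ is polycyclic.

Thus Theorem \ref{t2} applies to $G/T$. As $w(G)\cap T=1$, we conclude that $w(G)$ is finite, a contradiction.
\end{proof}

\end{document}
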